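\documentclass[11pt,preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Ad}{\mathop{\rm Ad}\nolimits}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\lo}{\mathfrak{l}}
\begin{document}

\title{Invariant Inner Products and the Cohomology Condition\\ in Twisted Supersymmetric Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The BRST cohomology condition of topological Yang-Mills theory has been traced to the failure of the twisted boosts to be hermitian in one particular inner product. We let the inner product vary, for an arbitrary twist in $d\ge3$ dimensions. Massless supermultiplets admit no positive product with hermitian twisted Poincar\'e generators. Massive states always admit one, so hermiticity alone does not imply the condition. We then classify the invariant positive semi-definite products that factorize on multiparticle states and are conserved in scattering: the particles of nonzero norm must be massive, and their $S$-matrix must be the identity. If every massive multiplet interacts with itself, the cohomology condition follows for all such products. No analyticity of amplitudes is assumed. The method also applies to K\"ahler-Dirac fermions.
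\end{abstract}
\maketitle

\section{INTRODUCTION}
\label{sec:1}

Many topological field theories are built from supersymmetric ones by twisting. The Lorentz generators $J$ are replaced by
\begin{equation}
M=J+R,
\label{twist}
\end{equation}
where $R$ generates an internal symmetry, and one supercharge $Q$ becomes a scalar. For $N=2$ super Yang-Mills (SYM) theory the outcome is topological Yang-Mills (TYM) theory \cite{Witten}. Physical states are then declared to be the cohomology classes of $Q$, which removes every state of nonzero energy.

Demers \cite{Demers} argued that unitarity forces this prescription. He constructed the generators of TYM and showed that, with the adjoint inherited from SYM, the twisted boosts are not hermitian. Using Wigner's method, he concluded that neither massless nor massive unitary representations occur, and so recovered the cohomology condition. The conflict between twisting and Lorentzian unitarity is also noted in \cite{KW}. It has recently been examined by Catterall and Hubisz \cite{CH} for K\"ahler-Dirac fermions, which are twisted Dirac fermions (see also \cite{BD}). There the covariant product is indefinite, and the positive product they construct is not boost invariant. They relate this to the spin-statistics theorem.

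Hermiticity, however, depends on the inner product \cite{SGH}. The analyses just mentioned test particular products, and the spin-statistics theorem presupposes that adjoints of local fields are local. They leave open whether another positive product, perhaps nonlocal or defined only on a quotient, can make the twisted theory unitary without removing its excitations. Free fields with the wrong statistics can in fact carry unitary Poincar\'e representations \cite{LN,Bai}. Non-hermitian Poincar\'e generators and their scattering theory are studied in \cite{SM,LLZ}, and difficulties with interactions are reported in \cite{Bai,Novikov}.

In this paper we answer the question for every twist in $d\ge3$, with central charges allowed. After describing the algebra (Section~\ref{sec:2}), we show that no product can save the massless states, whereas the massive ones can always be saved (Section~\ref{sec:3}). The exclusion of massive representations in \cite{Demers} therefore depends on the product used there. Our main result (Section~\ref{sec:4}) supplies the missing principle. If the product factorizes on multiparticle states and is conserved in scattering, then the particles it retains have $S=1$. For interacting multiplets this gives the cohomology condition with no choice of adjoint. The result is of Coleman-Mandula type \cite{CM}, but it uses neither the analyticity nor the generic non-vanishing of amplitudes assumed in that theorem. Section~\ref{sec:5} discusses the hypotheses.

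\section{TWISTED SUPERSYMMETRY ALGEBRA IN $d$ DIMENSIONS}
\label{sec:2}

We work in Minkowski space of signature $(+,-,\dots,-)$ and dimension $d\ge3$, so that $\lo=so(1,d-1)$ is simple as a real Lie algebra. The untwisted theory has a Hilbert space with product $\langle\ ,\ \rangle$ and adjoint $\dagger$, which we call canonical. It carries a unitary positive energy representation of a superPoincar\'e algebra:
\begin{subequations}
\label{alg}
\begin{gather}
[J(X),J(Y)]=J([X,Y]),\qquad [J(X),a\cdot P]=(Xa)\cdot P,\\
[J(X),Q(s)]=Q(Xs),\qquad [P_\mu,P_\nu]=[P_\mu,Q(s)]=0,\\
\{Q(s),Q(t)\}=\Gamma(s,t)\cdot P+Z(s,t).
\end{gather}
\end{subequations}
Here $X,Y\in\lo$, and the antihermitian operators $J(X)$ generate a representation $U(\Lambda)$ of the connected group $Spin(1,d-1)$. The labels $s,t$ lie in a finite dimensional real spinor space $\Sigma$. The $Q(s)$ are hermitian, and we extend them linearly to $\Sigma_{\mathbb C}$. The symmetric form
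\begin{equation}
b_p(s,t)=\Gamma(s,t)\cdot p
\end{equation}
on $\Sigma$ is positive definite for future timelike $p$, and hence semi-definite for future null $p$. The charges $Z$ commute with all generators, including those introduced next.

A twist is a homomorphism from $Spin(d)$ to the compact group of unbroken internal symmetries. On finite dimensional multiplets this action extends holomorphically to a representation $D$ of $Spin(d,\mathbb C)$, which contains $Spin(1,d-1)$. Its generators $R(X)$ commute with $J$ and $P$, and
\begin{equation}
[R(X),R(Y)]=R([X,Y]),\qquad [R(X),Q(s)]=Q(\rho(X)s),
\label{algR}
\end{equation}
where $\rho$ commutes with the Lorentz action on $\Sigma_{\mathbb C}$. We assume $\rho\neq0$. Since $\lo$ is simple, $\rho(X)\ne0$ for every nonzero $X\in\lo$. All operators act on the domain ${\cal D}$ of smooth vectors of bounded energy that lie in finite dimensional $Spin(d)$ multiplets.

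The twisted Lorentz transformations are $U(\Lambda)D(\Lambda)$, with generators (\ref{twist}). For a rotation $R(X)$ is antihermitian, but for a boost it is hermitian. This is the non-hermiticity found in \cite{Demers}, where $Spin(4)$ maps onto $SU_I(2)$ through one of its factors. The twist is topological if there are supercharges $Q$ and $G_\mu$, a scalar and a vector under $M$, with
\begin{equation}
\{Q,G_\mu\}=P_\mu .
\label{top}
\end{equation}
We will need (\ref{top}) only when discussing $Q$ itself.

Two consequences of the algebra will be used. First,
\begin{equation}
b_p(\rho(X)s,t)\ne0\ \mbox{ for some }s,t,\quad\mbox{whenever } 0\neq X\in\lo\mbox{ and }p\neq0 .
\label{nondeg}
\end{equation}
Indeed, $\rho(X)\Sigma_{\mathbb C}$ is a nonzero Lorentz invariant subspace. If it lay in the kernel of $b_p$, it would lie in that of every $b_{\Lambda p}$. The vectors $\Lambda p$ span Minkowski space, so this contradicts positivity at timelike momenta.

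Second, consider the linear span of the anticommutators $\{Q(\rho(X)s),Q(t)\}$. It is stable under commutation with $J$, and by (\ref{nondeg}) it contains an element $a\cdot P+Z$ with $a\neq0$. Commuting with $J$ removes $Z$, and the vector representation is irreducible. Each component of the momentum can therefore be written as a finite sum
\begin{equation}
P_\mu=\sum_j\big\{[R(X_j),Q(s_j)],Q(t_j)\big\}.
\label{PfromR}
\end{equation}

Finally, let $u_0=(1,0,\dots,0)$, and let $L_u$ be the pure boost taking $u_0$ to the unit velocity $u$. The matrix $D(L_u)$ is positive. Since $\Lambda L_u$ equals $L_{\Lambda u}$ times a rotation, and rotations are represented unitarily,
\begin{equation}
D(L_{\Lambda u})^2=D(\Lambda)\,D(L_u)^2\,D(\Lambda)^\dagger .
\label{polar}
\end{equation}

\section{THE ALGEBRA UNITARIZED}
\label{sec:3}

By an {\it invariant product} on a representation of (\ref{alg}) and (\ref{algR}), we mean a positive definite hermitian form $(\ ,\ )$ for which $P_\mu$ and $iM(X)$, $X\in\lo$, are hermitian. Nothing is required of the adjoints of $R$, of the supercharges, or of any field. To allow for subsidiary conditions we consider subquotients of ${\cal D}$, that is, quotients of one subrepresentation by another.

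We begin with massless states. We make the usual assumption that there is no continuous spin: the untwisted null rotations fixing $p$ act trivially on states of momentum $p$. That null rotations must act trivially is a familiar constraint on massless fields \cite{Weinberg}. We need an algebraic version of it, valid for an unknown product.

For a constant real antisymmetric tensor $\omega$, set
\begin{equation}
X_\omega(p)=p\wedge\omega p=\sum_a x^a(p)X_a,\qquad A_\omega=\sum_a x^a(P)\,M(X_a),
\end{equation}
where $(p\wedge e)v=p\,(e\cdot v)-e\,(p\cdot v)$, the $X_a$ are a basis of $\lo$, and the $x^a$ are real quadratic polynomials. Reversing the order of the factors in $A_\omega$ changes it by a multiple of the divergence of the vector field $X_\omega(p)p=-p^2\,\omega p$. This divergence is zero. Hence $iA_\omega$ is hermitian in every invariant product.

For null $p$, the element $X_\omega(p)$ is a null rotation fixing $p$, so it is nilpotent in every finite dimensional representation. On massless states the $J$ part of $A_\omega$ vanishes, leaving
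\begin{equation}
A_\omega=\sum_a x^a(P)\,R(X_a).
\label{AR}
\end{equation}
Each massless vector in ${\cal D}$ is thus annihilated by a power of $A_\omega$, and the same is true in any subquotient. Suppose such a subquotient has an invariant product. If $A_\omega^k\psi=0$ with $k\ge2$, then
\begin{equation}
(A_\omega^{k-1}\psi,A_\omega^{k-1}\psi)=-(A_\omega^{k-2}\psi,A_\omega^{k}\psi)=0 .
\label{nil}
\end{equation}
By induction $A_\omega=0$.

We now use supersymmetry. The relation $\{[A_\omega,Q(s)],Q(t)\}=0$ has the form
\begin{equation}
f(P)+\sum_c g_c(P)Z_c=0,\qquad
f(p)=b_p\big(X_\omega(p)s+\rho(X_\omega(p))s,\,t\big),
\label{cubic}
\end{equation}
with $f$ cubic, the $g_c$ quadratic, and $Z_c$ a basis of central charges. For future null $p$ the first term of $f$ vanishes. This is because $X_\omega(p)$ is antisymmetric with respect to $b_p$, so it induces a nilpotent antisymmetric map on the Euclidean space $\Sigma/\ker b_p$, and such a map is zero. As $d\geq3$, we can choose $\omega$ with $X_\omega(p)\neq0$. By (\ref{nondeg}) we can then choose $s,t$ so that $f$ is not a multiple of $p^2$.

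Modulo $p^2$, the homogeneous polynomials of degree $k$ form the traceless symmetric tensor representation of rank $k$. These representations are irreducible and mutually inequivalent. The polynomials in $P$ and $Z$ that vanish on our subquotient form a space stable under commutation with $M$. The two terms of (\ref{cubic}) therefore vanish separately, and by irreducibility so does every cubic in $P$. In particular $P_\mu^3=0$ for each $\mu$, and the argument of (\ref{nil}) gives $P_\mu=0$. We have shown:

\medskip\noindent
{\bf (A)} {\it If a subquotient of the massless states has an invariant product, then $P_\mu=0$ on it.}
\medskip

The massive case is different. Consider the vectors in ${\cal D}$ whose momentum support is a compact subset of the open forward cone. The mass spectrum may be discrete or continuous. Put $u=P/\sqrt{P^2}$ and $W=D(L_u)$. Then
\begin{equation}
W^{-1}\,U(\Lambda)D(\Lambda)\,W=U(\Lambda)\,D(L_{\Lambda u}^{-1}\Lambda L_u).
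\label{similar}
\end{equation}
The argument of $D$ on the right is a Wigner rotation, so the right side is canonically unitary. Since $W$ commutes with $P$, we conclude:

\medskip\noindent
{\bf (B)} {\it The massive states of any twisted theory have the invariant product}
\begin{equation}
(\psi,\chi)=\langle\psi,W^{-2}\chi\rangle .
\label{prod}
\end{equation}

This is the device used by Bargmann and Wigner for spinor indices \cite{BW}, applied here to internal indices and to the total momentum. In TYM, normalized so that $Q^\dagger=G_0$, it gives $Q$ a covariant adjoint. For a boost $L$, the invariance of $Q$ implies that $U(L)^{-1}D(L)$ commutes with $Q^\dagger$. Conjugating $Q^\dagger$ by $D(L)^2$ is then the same as conjugating by $U(L)D(L)$. The adjoint of $Q$ in (\ref{prod}) is therefore
\begin{equation}
Q^\ddagger=W^2Q^\dagger W^{-2}=u\cdot G,\qquad \{Q,Q^\ddagger\}=\sqrt{P^2}.
\end{equation}

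To compare (B) with \cite{Demers}, note that $W$ and $W^{-1}$ are both unbounded. This cannot be avoided. Take a subrepresentation of ${\cal D}$, stable under $U(\Lambda)$, with a norm preserved by $U(\Lambda)D(\Lambda)$. Suppose this norm is bounded either above or below by a positive multiple of the canonical one. If $Y$ is a boost generator and $R(Y)\psi=\lambda\psi$, the twisted boost $e^{tY}$ multiplies the canonical norm of $\psi$ by $e^{\lambda t}$. Letting $t\to\pm\infty$ gives $\lambda=0$. Boosts generate $\lo$, so $R=0$, and (\ref{PfromR}) gives $P=0$. The conclusion of \cite{Demers} thus holds for all such norms. Supersymmetry is needed in the last step, since $M=J$ on internal singlets of any momentum.

We next find all invariant forms on one-particle states. Assume that there are finitely many particle types below any given mass, each with finitely many spin states. The wave functions are smooth and compactly supported on the mass shells, away from $p=0$. For mass $m>0$ they take values, in the Wigner basis, in a space $V_m$ carrying $D$ and a commuting unitary spin representation $\sigma$ of $Spin(d-1)$.

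Let $(\ ,\ )$ be a positive {\it semi-definite} hermitian form on these wave functions, continuous in the test function topology. We require that $P$ and $iM$ be hermitian, that bosons be orthogonal to fermions, and that the null vectors form a subrepresentation. The last condition says that the algebra acts on the physical quotient.

By (A), $P_0\psi$ is null for every massless $\psi$. Every massless wave function is of this form, so all of them are null. On the massive shells, multiplication by real polynomials in $p$ is hermitian, and by continuity so is multiplication by real smooth functions. Different shells are therefore orthogonal, and on each shell the form is given by a matrix valued distribution in a single momentum. Lorentz transformations act transitively on the shell, so invariance makes this distribution smooth and determines it from its value at rest. Using (\ref{similar}), we find
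\begin{equation}
(\psi,\chi)=\langle\psi,\eta\chi\rangle,\qquad
\eta(p)=D(L_u)^{-1}\,h_m\,D(L_u)^{-1},\qquad p=mu,
\label{eta}
\end{equation}
where $h_m\ge0$ is even and commutes with $\sigma(r)D(r)$ for every rotation $r$. Equivalently,
\begin{equation}
\sigma(r)\,h_m\,\sigma(r)^{-1}=D(r)^{-1}h_m\,D(r).
\label{hrot}
\end{equation}
Note that $h_m$ may mix spin and internal indices.

Because the null vectors are stable under $R$, the space $\ker h_m$ is stable under $D$. The null wave functions are then those with values in $\ker h_m$. The algebra is closed under $\dagger$, so those with values in $V_m'=(\ker h_m)^\perp$ also form a subrepresentation. We call these the {\it retained} particles. On them $\eta$ is positive definite, and on all others it is zero. Conversely, any massive subrepresentation, with any even $h_m>0$ on it obeying (\ref{hrot}), defines a form with the required properties.

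\section{HERMITICITY AND SCATTERING STATES}
\label{sec:4}

We now suppose that the untwisted theory has a scattering description with the following properties.

(i) The asymptotic states form the Fock space of the particles described above. The generators act additively and annihilate the vacuum $\Omega$.

(ii) The operator $S$ is canonically unitary and commutes with the generators.

(iii) Wave packets can be made to miss each other: for any $\psi_1,\dots,\psi_n$, $n\geq0$,
\begin{equation}
\inf_{a_1,\dots,a_n}\big\|(S-1)\big(e^{ia_1\cdot P}\psi_1\times\dots\times e^{ia_n\cdot P}\psi_n\big)\big\|=0 .
\label{cluster}
\end{equation}
Here $\times$ is the graded symmetric product and the norm is canonical. This is a weak form of the cluster property \cite{WC}.

Probabilities for independently prepared particles should multiply. We therefore extend a one-particle form (\ref{eta}) to Fock space by
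\begin{equation}
(\Psi,\Phi)=\langle\Psi,\eta_F\Phi\rangle,\qquad \eta_F=\bigoplus_{n\ge0}\eta^{\otimes n}.
\label{fock}
\end{equation}
Since $\eta$ vanishes on massless particles, $\eta_F$ is bounded on states of energy at most $E$, for each $E$. We call the form {\it admissible} if scattering conserves it, that is, if $S^\dagger\eta_FS=\eta_F$ on these states.

Fix an admissible form. By (ii), $S$ commutes with $\eta_F$, so it preserves the Fock space ${\cal F}'$ of the retained particles. We restrict to the subspace ${\cal F}'_E$ of energy at most $E$. There the particle number is bounded, and $\eta_F$ has a bounded inverse.

For a one-particle matrix function $B(p)$, write $\widehat B$ for the additive operator $\sum_kB(p_k)$. The map $B\mapsto\widehat B$ respects graded commutators, and $\eta_F\widehat B\eta_F^{-1}$ is the additive operator of $\eta B\eta^{-1}$. It follows that $S$ commutes with $\widehat B$ for every $B$ in the complex Lie algebra $\mathfrak a$ generated by the functions
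\begin{equation}
\eta(p)^{\,j}R(X)\,\eta(p)^{-j},\qquad j\in\mathbb Z,\quad X\in\lo .
\label{gens}
\end{equation}

The central step is to show that $\mathfrak a$ acts independently on particles of different velocities, whatever the matrices $h_m$ may be. {\it Given finitely many momenta $p_k=m_ku_k$, a function $f$ of the velocity, and $X\in\lo$, there is $B\in\mathfrak a$ with}
\begin{equation}
B(p_k)=f(u_k)\,R(X)\quad\mbox{\it for all }k .
\label{sep}
\end{equation}

To prove this, evaluate $\mathfrak a$ at the $p_k$. This gives a Lie algebra $\mathfrak g$ of block diagonal matrices on $\bigoplus_kV'_{m_k}$. It is closed under $\dagger$, hence reductive. It is generated by semisimple subalgebras, hence equal to $[\mathfrak g,\mathfrak g]$. So it is a direct sum of simple ideals $\mathfrak s_a$, and we can decompose $R(X)=\sum_aR_a(X)$, with each $R_a$ a homomorphism from $\lo$ to $\mathfrak s_a$.

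Write $\Ad(C)B=CBC^{-1}$. If $C$ is positive, then $\Ad C$ is a positive operator for the product $\tr B^\dagger B'$. Since $\Ad\eta$ preserves $\mathfrak g$, so do its real powers $\Ad\eta^t$, and by continuity in $t$ they preserve each $\mathfrak s_a$. The inner automorphisms $\Ad D(\Lambda)$ also preserve each $\mathfrak s_a$. For an ideal with $R_a\ne0$, define a function on the velocity hyperboloid by
\begin{equation}
F_a(v)=\tr_{\mathfrak s_a}\Ad\big(\eta\,D(L_v)^2\big).
\end{equation}

This function is strictly convex. A geodesic has the form $v(t)=\Lambda e^{tY}u_0$, with $Y$ a nonzero boost generator, and (\ref{polar}) gives
\begin{equation}
F_a(v(t))=\tr_{\mathfrak s_a}\Big[\Ad\big(D(\Lambda)^\dagger\eta D(\Lambda)\big)\,e^{2t\ad R(Y)}\Big]
=\sum_\lambda c_\lambda\,e^{2t\lambda}.
\end{equation}
The sum is over the eigenvalues of the hermitian operator $\ad R(Y)$ on $\mathfrak s_a$. Each $c_\lambda$ is the trace of a positive operator times a nonzero orthogonal projector, so $c_\lambda>0$. Simplicity of $\lo$ gives $R_a(Y)\ne0$, and $\mathfrak s_a$ has no center, so some $\lambda$ is nonzero. The second derivative in $t$ is thus positive. Any two velocities are joined by a geodesic, so $F_a$ has at most one stationary point.

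Suppose now that $\mathfrak s_a$ has a nonzero $k$th block. It then projects isomorphically onto a simple ideal $\mathfrak s$ of $\mathfrak g_k$, the algebra of $k$th blocks. Writing $h$ for $h_{m_k}$, Eqs.~(\ref{polar}) and (\ref{eta}) give
\begin{equation}
F_a(L_{u_k}w)=\tr_{\mathfrak s}\Ad\big(h\,D(L_w)^2\big).
\label{Frest}
\end{equation}
Now $\mathfrak g_k$ is the smallest Lie algebra that contains $R(\lo)$ and is normalized by $\eta(p_k)$. Any Lie algebra containing $R(\lo)$ is normalized by every $D(\Lambda)$. In this description we may therefore replace $\eta(p_k)$ by $h$, or by $D(r)^{-1}hD(r)$. Since $\sigma(r)$ commutes with $R$, Eq.~(\ref{hrot}) shows that $\sigma(r)$ normalizes $\mathfrak g_k$. The group $Spin(d-1)$ is connected, so $\sigma(r)$ normalizes $\mathfrak s$ as well.

Replace $w$ by $rw$ in (\ref{Frest}). By cyclicity of the trace, this replaces $h$ by $D(r)^{-1}hD(r)=\sigma(r)h\sigma(r)^{-1}$. Since $\sigma(r)$ commutes with $D(L_w)$, the trace is unchanged. No nonzero tangent vector at $u_0$ is rotation invariant, so $F_a$ is stationary at $u_k$.

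All the blocks in which $\mathfrak s_a$ is nonzero thus have one and the same velocity $v_a$, the stationary point of $F_a$. The element $\sum_af(v_a)R_a(X)$ of $\mathfrak g$, summed over the ideals with $R_a\neq0$, has $k$th block $f(u_k)R(X)$. This proves (\ref{sep}).

We next pass from finitely many momenta to operators, without assuming that $S$ has a regular kernel. We use Kaplansky's Stone-Weierstrass theorem \cite{Kap}: a unital $C^*$-subalgebra of a unital type I $C^*$-algebra that separates its pure states is the whole algebra.

Let ${\cal X}$ be the compact space of ordered lists of retained momenta with total energy at most $E$. The operators $\widehat B$, $B\in\mathfrak a$, are continuous matrix functions on ${\cal X}$. Let ${\cal A}$ be the unital $C^*$-algebra they generate. Its elements act on ${\cal F}'_E$ and commute with $S$. Let ${\cal B}\supset{\cal A}$ be the $C^*$-algebra of continuous matrix functions that agree, at each pair of points, with some element of ${\cal A}$. It is of type I, since the matrices have bounded size. Each of its pure states is a vector state at a point of ${\cal X}$. Two pure states that agree on ${\cal A}$ therefore agree on ${\cal B}$, and the theorem gives ${\cal A}={\cal B}$.

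Let $f$ be continuous. Applying (\ref{sep}) to the union of two lists shows that $\widehat{fR(X)}$ lies in ${\cal B}$. Hence
\begin{equation}
\big[S,\widehat{fR(X)}\big]=0 .
\label{localR}
\end{equation}
Since $S$ also commutes with the supercharges, we may replace $R(X_j)$ by $\widehat{fR(X_j)}$ on the right of (\ref{PfromR}) and obtain another conserved operator. The one-particle supercharges commute with $f$, so this operator is $\sum_kf(u_k)p_{k\mu}$. Thus $S$ commutes with the canonically unitary operator
\begin{equation}
T=\exp\Big(i\sum_ka(u_k)\cdot p_k\Big)
\end{equation}
for every continuous real vector function $a(u)$.

We finish by displacing wave packets, as in \cite{SW}. Let $\Psi=\psi_1\times\dots\times\psi_n$ be made of retained packets with disjoint compact velocity supports, and take $E$ large enough that $\Psi\in{\cal F}'_E$. Given $a_1,\dots,a_n$, choose $a(u)=a_k$ on the support of $\psi_k$. Then $T\Psi$ is the state appearing in (\ref{cluster}), while
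\begin{equation}
\|(S-1)\Psi\|=\|(S-1)T\Psi\| .
\label{miss}
\end{equation}
Taking the infimum gives $S\Psi=\Psi$. Such states span a dense subspace of ${\cal F}'$, because lists with two equal velocities have measure zero. Conversely, if $S=1$ on ${\cal F}'$, then $S$ preserves its orthogonal complement, where $\eta_F$ vanishes, and the form is admissible. This is our main result:

\medskip\noindent
{\bf (C)} {\it Under (i)--(iii), a form (\ref{fock}) is admissible if and only if $S=1$ on the Fock space of its retained particles, all of which are massive. In particular, an admissible form that gives some excited state a nonzero norm exists if and only if the theory has a massive supermultiplet on whose Fock space $S=1$.}
\medskip

The cohomology condition now follows. Suppose that each massive supermultiplet, if there are any, scatters with itself in some process. By (C) every admissible form has $\eta=0$, so the quotient by the null states is spanned by $\Omega$. For a topological twist, we compare this with the cohomology of $Q$, following \cite{Witten}. Take the span of $\Omega$ and the states with energy in compact subsets of $(0,\infty)$. If one of the latter obeys $Q\Psi=0$, then (\ref{top}) gives $\Psi=Q(G_0P_0^{-1}\Psi)$. The vacuum is annihilated by $Q$, and it is not in the image of $Q$ because $Q$ commutes with $P_0$. {\it For every admissible form, the physical space is therefore the cohomology of $Q$.} If there are several vacua, this applies to each sector satisfying (i)--(iii).

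In TYM expanded about $\phi=0$, all the elementary quanta are massless. Then (A) and factorization already give the conclusion, with no assumption on $S$. On the Coulomb branch there are also massive charged multiplets, and infrared effects prevent a literal use of (i). However, (\ref{sep}) also applies directly to amplitudes. Suppose an amplitude between two fixed lists of retained momenta intertwines $R$, the supercharges and $\eta_F$. By (\ref{sep}) and (\ref{PfromR}), it vanishes unless $\sum_kf(u_k)p_k$ is the same for both lists, for every $f$. Tree level Coulomb scattering through a generic angle violates this condition. The charged multiplets are thus excluded at lowest order in perturbation theory.

Much of the argument survives without supersymmetry. Eqs.~(\ref{AR}) and (\ref{nil}) show that a massless multiplet with $R\neq0$ has no invariant product, and (B) is unchanged. Suppose next that all particles are massive and that a positive definite form (\ref{fock}) is conserved. The derivation of (\ref{localR}) did not use the supercharges, and we can continue from it as follows.

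Let $\pi$ project onto the one-particle states orthogonal to the $Spin(d)$ singlets. Divide velocity space into small half-open coordinate cubes $C$, with centers $v_C$. By bounded pointwise limits, (\ref{localR}) holds for their indicator functions $1_C$. So $S$ commutes with the projector $\Pi_C$ orthogonal to the common kernel of the operators $\widehat{1_CR(X)}$. On a list with distinct velocities, and for a fine enough division, $\Pi_C$ acts as $\pi$ on the particle in $C$, and as zero if there is none. For continuous $g$, dominated convergence then gives
\begin{equation}
\sum_Cg(v_C)\,\Pi_C\longrightarrow\widehat{g\pi}
\end{equation}
strongly on ${\cal F}'_E$, so $S$ commutes with $\widehat{g\pi}$. Take non-singlet packets $\psi_k$ of masses $m_k$ with disjoint velocity supports, and set $g(u)=m_k\,a_k\cdot u$ on the support of $\psi_k$. Then $\exp(i\,\widehat{g\pi})$ can replace $T$ in (\ref{miss}). One singlet packet may be included too, since it can be moved by an overall translation. Hence {\it $S=1$ on all states containing at most one singlet particle.}

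This applies to the K\"ahler-Dirac field. With the positive product of \cite{CH} it consists of four Dirac fields. Its tensor transformation law is (\ref{twist}), with $Spin(4)$ embedded in the flavor group, and none of its quanta is a singlet. If it is massless, no positive product on its one-particle space, local or not, makes the twisted Poincar\'e generators hermitian. With a flavor-singlet mass such a product exists. In a theory of massive particles obeying (i)--(iii), its factorized extension is conserved only if the fermions do not scatter.

\section{CONCLUSION}
\label{sec:5}

We have derived the cohomology condition from unitarity without choosing an adjoint, for all topological twists in $d\ge3$. Massless states are removed by the algebra itself, because the twisted null rotations are nilpotent and nonzero. Massive states are removed by interactions, because a factorized invariant product requires the momentum carried at each velocity to be conserved separately. The second mechanism recalls the conflict between relativistic $SU(6)$ and unitarity \cite{BP}.

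Three of the hypotheses cannot be dropped. Without factorization, the product (\ref{prod}) retains all massive states, and it is conserved by any $S$ that commutes with $P$ and $R$. Without interactions, (C) shows that a massive multiplet can be retained. In $d=2$ there are no null rotations and (A) fails. There, if a boost scales $P^+$ by $e^t$ and $D$ acts as $e^{qt}$, then $W=(P^+)^q$ in (\ref{prod}) gives an invariant product on right-moving massless states.

Our treatment assumes an unbroken internal $Spin(d)$ symmetry and excludes continuous spin. The exact statement (C) also requires a Fock space of scattering states, so for the charged particles of four dimensional gauge theory we have only the lowest order result. It would be interesting to extend (C) to such particles, and to interactions that preserve $M$ but not $J$ and $R$ separately.

\end{document}
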